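\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\QB}{\overline{\mathbb{Q}}}
\newcommand{\KB}{\overline{K}}
\newcommand{\Line}{\mathbb{P}^1}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\br}{Br}

\title{A Short Construction of Separated Belyi Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Scherr and Zieve that a curve over a number
field has a Belyi map which ramifies on one prescribed finite set and sends a second
one outside the branch locus.  The polynomials in Belyi's original algorithm have all
their roots in the set being simplified.  Because of this, a single application of the
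triangle inequality handles every step of the algorithm and keeps the two sets apart.
We also include a short proof of the analogue in positive characteristic.
\end{abstract}

\maketitle


\section{Introduction}

All curves in this paper are smooth, projective and geometrically irreducible, and
$\br(\varphi)$ denotes the set of branch points of a finite separable morphism
$\varphi$.  Belyi \cite{Belyi} showed that every curve $C$ over $\QB$ carries a
\textit{Belyi map}, that is, a finite morphism $C\to\Line$ with just three branch
points.  His construction can force any finite set of points of $C$ to lie over the
branch locus.  Our subject is the following theorem of Scherr and Zieve
\cite[Thm.~1.1]{SZ}, according to which a second finite set can at the same time be
kept from lying there.

\begin{thm}\label{main}
Let $C$ be a curve over a number field $K$.  Suppose that $S,T\subset C(\KB)$ are
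finite, and that no point of $S$ is $\gal(\KB/K)$-conjugate to a point of $T$.  Then
some finite $K$-morphism $\varphi\colon C\to\Line$ has all of the following
properties:
\begin{itemize}
\item $\br(\varphi)=\{0,1,\infty\}$
\item each point of $S$ is a ramification point of $\varphi$
\item no point of $T$ is mapped into $\{0,1,\infty\}$.
\end{itemize}
\end{thm}

The first result of this kind is due to Mochizuki \cite[Thm.~2.5]{Mochizuki}, who
required only that $S$ lie over the branch locus.  Van Frankenhuijsen
\cite[\S5]{vF} later simplified the proof of Mochizuki's version.  All three papers
use Riemann--Roch to send $T$ to one rational point of $\Line$, and then move this
point far away from the branch points and the image of $S$.  We do the same.  The
difficulty is to keep the point separate during the two stages of Belyi's argument,
the first of which makes the branch points rational and the second of which reduces
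their number.  Mochizuki proves archimedean estimates for each stage.  Scherr and
Zieve bound the coefficients of a sequence of resultants in the first stage, and use
partial fractions, an auxiliary prime and an auxiliary point in the second.  Van
Frankenhuijsen, whose argument is the closest to ours, runs Belyi's original algorithm
and measures size $p$-adically.  He chooses $p$ according to the degrees and
denominators of the points, proves a lemma on valuations of critical points in order
to preserve integrality in the first stage, and passes to a comparison of valuations
in the second, where integrality can be lost.

Our observation is that the two stages need not be analyzed separately.  In both of
them, Belyi's polynomial can be written as a monic polynomial $f$ of degree $d\ge2$
whose roots lie in the set being simplified.  If this set is contained in the disc
$\abs{z}\le r$, then the triangle inequality and $(5/2)^2>6$ give
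\begin{equation}\label{key}
\begin{aligned}
\abs{z}\le r\ &\Longrightarrow\ \abs{f(z)}\le (2r)^d,\\
\abs{z}\ge 6r\ &\Longrightarrow\ \abs{f(z)}\ge (5r)^d\ge 6\,(2r)^d.
\end{aligned}
\end{equation}
Thus a gap of a factor of $6$ reproduces itself, whatever the degrees and heights
involved.  One induction therefore suffices, with no primes to choose, no
coefficients to bound, and no changes of coordinate between steps.  Its base case
supplies both the ramification on $S$ and the exact branch locus.  The only
substantial theorem we use is Riemann--Roch; in particular, Belyi's theorem is not
assumed.

Our reduction to $\Line$ is valid over every perfect field, so a few more lines yield
the companion result \cite[Thm.~1.2]{SZ}.

\begin{thm}\label{charp}
Theorem~\ref{main} remains true for a perfect field $K$ of characteristic $p>0$, if
$\{0,1,\infty\}$ is replaced in both places by $\{\infty\}$.
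\end{thm}

In both theorems $\varphi$ will be a composition
$\varphi_3\circ\varphi_2\circ\varphi_1$ in which $\varphi_2$ has degree one.  We will
repeatedly use the multiplicativity of ramification indices, and its consequence
\begin{equation}\label{comp}
\br(g\circ f)=\br(g)\cup g(\br(f)).
\end{equation}
Section~2 produces $\varphi_1$.  Theorem~\ref{main} is proved in Section~3, and
Theorem~\ref{charp} in Section~4.


\section{Reduction to $\Line$}

We begin by placing $T$ in an unramified fiber which misses $S$.  The auxiliary
divisor $R$ below is taken from \cite[\S2]{SZ}.  Adding up functions, as is done with
$p$-adic weights in \cite[Lemma~5.1]{vF}, lets us avoid the analysis of unions of
subspaces in \cite{SZ}.

\begin{prop}\label{reduction}
Let $C$ be a curve over a perfect field $K$, and let $S,T\subset C(\KB)$ be finite
sets such that no point of $S$ is conjugate over $K$ to a point of $T$.  Then there is
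a finite separable $K$-morphism $\varphi_1\colon C\to\Line$ which maps each point of
$T$ to $\infty$, and for which $\varphi_1(S)\cup\br(\varphi_1)$ does not contain
$\infty$.
\end{prop}

\begin{proof}
The set $C(\KB)$ is the union of infinitely many finite Galois orbits.  After
enlarging $S$ and $T$, we may therefore suppose that they are disjoint and Galois
stable, with $T\ne\emptyset$.  Pick a finite Galois stable set $R$ disjoint from
$S\cup T$ with $\#R\ge 2g-1$, where $g$ is the genus of $C$.  We regard finite Galois
stable sets as reduced divisors over $K$, and write $\mathcal{L}(D)\subset K(C)$ for
the Riemann--Roch space of $D$.

For each orbit $O\subseteq T$, Riemann--Roch gives
$\dim\mathcal{L}(R+O)=\dim\mathcal{L}(R)+\#O$, so we can choose
$h_O\in\mathcal{L}(R+O)\setminus\mathcal{L}(R)$.  This function has a pole at some
point of $O$, and hence, being defined over $K$, at every point of $O$.  It has no
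other poles in $T$.  Thus $\varphi_1:=\sum_O h_O$ has a pole at every point of $T$.
Since $\varphi_1\in\mathcal{L}(R+T)$, all its poles are simple and none lies in $S$.
In particular $\varphi_1$ is nonconstant, separable, and unramified over $\infty$.
\end{proof}


\section{Characteristic 0}

We view $\QB$ as a subfield of $\CC$, and call a subset of $\QB$ \textit{stable} if it
is finite and is preserved by $\gal(\QB/\QQ)$.  The \textit{weight} of a stable set
$A$ is $\#A+\#(A\setminus\QQ)$.  For a nonconstant $f\in\QQ[x]$, let
$V(f):=\{f(c): f'(c)=0\}$ be its set of finite branch points.  If $A$ is stable then
so is $f(A)\cup V(f)$.

The polynomials in the following lemma are those of Belyi \cite{Belyi}.  What matters
for us is the location of their roots.

\begin{lemma}\label{step}
Let $A$ be a stable set such that $A\not\subset\QQ$ or $\#A\ge3$.  Then there is a
monic $f\in\QQ[x]$ of degree at least $2$, with all its roots in $A$, for which
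$B:=f(A)\cup V(f)$ has smaller weight than $A$.
\end{lemma}

\begin{proof}
If $A\not\subset\QQ$, then $d:=\#(A\setminus\QQ)$ is at least $2$, and we take
\[
f(x):=\prod_{a\in A\setminus\QQ}(x-a).
\]
Here $f(A)$ consists of at most $\#A-d+1$ rational numbers, and $\#V(f)\le d-1$.
Hence $\#B\le\#A$ and $\#(B\setminus\QQ)<d$.

If $A\subset\QQ$, pick $u<c<v$ in $A$, write $(c-u)/(v-c)=m/n$ with positive integers
$m$ and $n$, and take $f(x):=(x-u)^m(x-v)^n$.  All roots of
\[
f'(x)=(m+n)(x-u)^{m-1}(x-v)^{n-1}(x-c)
\]
lie in $A$, so $B=f(A)\subset\QQ$.  Since $f(u)=f(v)$, we have $\#B<\#A$.
\end{proof}

Iterating the lemma gives a form of Belyi's theorem with a uniform bound on the
preimages of $0$ and $1$.

\begin{prop}\label{bounded}
Let $r>0$, and let $A$ be a stable set contained in the disc $\abs{z}\le r$.  Then
there is a polynomial $F\in\QQ[x]$ such that
\begin{itemize}
\item $\br(F)=\{0,1,\infty\}$
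\item $F'(a)=0$ for all $a\in A$
\item $\abs{F(z)}>1$ whenever $\abs{z}\ge 6r$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on the weight of $A$, for all $r$ at once.  Suppose first that $A$
consists of at most two rational numbers.  Choose distinct rational $u,v\in[-r,r]$
with $A\subseteq\{u,v\}$, and put
\[
F:=t^2(3-2t),\qquad\text{where}\quad t:=\frac{x-u}{v-u}.
\]
This familiar cubic ramifies exactly at $u,v,\infty$, where its values are
$0,1,\infty$.  If $\abs{z}\ge6r$ then $\abs{t(z)}\ge5/2$, and so $\abs{F(z)}>1$.

In all other cases, take $f$ and $B$ from Lemma~\ref{step}, and put $d:=\deg(f)$ and
$s:=(2r)^d$.  The roots $a_1,\dots,a_d$ of $f$ lie in the disc $\abs{z}\le r$.  So do
the roots of $f'$, by the usual Gauss--Lucas argument: if $\abs{z}>r$ then every term
of $zf'(z)/f(z)=\sum_i(1-a_i/z)^{-1}$ has positive real part.  The first line of
\eqref{key} now shows that $B$ is contained in the disc $\abs{z}\le s$.

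Let $G$ be the polynomial which the inductive hypothesis provides for $B$ and $s$, and
put $F:=G\circ f$.  As $G'$ vanishes on $f(A)$, the derivative $F'$ vanishes on $A$.
As $G'$ vanishes on $V(f)$, we have $G(V(f))\subseteq\{0,1\}$, so that
$\br(F)=\{0,1,\infty\}$ by \eqref{comp}.  Finally, if $\abs{z}\ge6r$ then
$\abs{f(z)}\ge6s$ by the second line of \eqref{key}, whence
$\abs{F(z)}=\abs{G(f(z))}>1$.
\end{proof}

It remains to move the image of $T$ from $\infty$ to $6$.  The map we use is a
rescaling of the one in \cite[\S5]{vF}.

\begin{proof}[Proof of Theorem~\ref{main}]
Identify $\KB$ with $\QB$, and take $\varphi_1$ from Proposition~\ref{reduction}.  The
conjugates over $\QQ$ of the elements of $\varphi_1(S)\cup\br(\varphi_1)$ form a
stable set $A$.  Choose a positive integer $N$ with $N\ge7\abs{a}$ for all $a\in A$,
and put
\[
\varphi_2(x):=\frac{6x}{x+N}.
\]
Then $\varphi_2(\infty)=6$, and $\varphi_2(A)$ is a stable subset of the disc
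$\abs{z}\le1$.  Apply Proposition~\ref{bounded} to $\varphi_2(A)$ with $r=1$, and call
the resulting polynomial $\varphi_3$.

The finite morphism $\varphi:=\varphi_3\circ\varphi_2\circ\varphi_1$ is defined over
$K$.  It ramifies at each point of $S$, because $\varphi_3$ ramifies at each point of
$\varphi_2(A)$.  For the same reason $\varphi_3(\varphi_2(A))\subseteq\{0,1\}$; since
$\br(\varphi_2\circ\varphi_1)\subseteq\varphi_2(A)$, it follows from \eqref{comp} that
$\br(\varphi)=\{0,1,\infty\}$.  Lastly, $\varphi$ maps each point of $T$ to
$\varphi_3(6)$, which is a rational number of absolute value greater than $1$.
\end{proof}


\section{Characteristic $p$}

Here $\varphi_3$ can be written down directly.  The idea, which we take from Kedlaya
\cite{Kedlaya}, is that adding a $p$-th power to a function can create poles without
altering the derivative.

\begin{proof}[Proof of Theorem~\ref{charp}]
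Take $\varphi_1$ from Proposition~\ref{reduction}, and put $\varphi_2(x):=1/x$.  The
finite set $B:=\varphi_2(\varphi_1(S)\cup\br(\varphi_1))$ does not contain $0$.  Hence
the product $Q\in K[x]$ of the minimal polynomials of the elements of
$B\setminus\{\infty\}$ satisfies $Q(0)\ne0$.  Define
\[
\varphi_3(x):=x+x^p+\frac{1}{Q(x)^p}.
\]
This function has a pole of order at least $p$ at each point of $B\cup\{\infty\}$, and
is finite at $0$.  Its derivative is $1$, so it ramifies only at its poles.  Therefore
$\varphi:=\varphi_3\circ\varphi_2\circ\varphi_1$ is a finite $K$-morphism which
ramifies at each point of $S$, has branch locus $\{\infty\}$ by \eqref{comp}, and maps
each point of $T$ to $\varphi_3(0)\ne\infty$.
\end{proof}


\begin{thebibliography}{9}

\bibitem{Belyi}
G.~V. Belyi, \emph{Galois extensions of a maximal cyclotomic field},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 267--276.

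\bibitem{vF}
M. van Frankenhuijsen, \emph{Two restricted ABC conjectures},
arXiv:2010.09493 (2020).

\bibitem{Kedlaya}
K.~S. Kedlaya, \emph{More \'etale covers of affine spaces in positive characteristic},
J. Algebraic Geom. \textbf{14} (2005), 187--192; arXiv:math/0303382.

\bibitem{Mochizuki}
S. Mochizuki, \emph{Noncritical Belyi maps},
Math. J. Okayama Univ. \textbf{46} (2004), 105--113.

\bibitem{SZ}
Z. Scherr and M.~E. Zieve, \emph{Separated Belyi maps},
Math. Res. Lett. \textbf{21} (2014), 1389--1406.
Our numbering and comparisons refer to the version arXiv:1310.2555.

\end{thebibliography}

\end{document}
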